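\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\lcm}{{\rm lcm}}
\newcommand{\ddiv}{{\rm div}}

\begin{document}

\title[Permutations with an lcm constraint]{A short proof of the geometric bound for permutations with an lcm constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pomerance proved that for large $n$, at most $e^{2.61n}$ permutations $\pi$ of
$\{1,2,\dots,n\}$ have $\lcm[j,\pi(j)]\le n$ for all $j$.  We obtain the bound
$e^{2.5n}$, for every $n$, in a few lines from the identity $\prod_j\pi(j)/j=1$.
We also shorten the proof of his upper bound for anti-coprime permutations.
\end{abstract}

\maketitle

\section{Introduction}

A number of recent papers count the permutations $\pi$ of $[n]=\{1,2,\dots,n\}$
in which $j$ and $\pi(j)$ always stand in some arithmetic relation.  Coprimality
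was studied by Pomerance \cite{P22} and by Sah and Sawhney \cite{SS}.  In \cite{P},
Pomerance took up the set $S_\lcm(n)$ of permutations with $\lcm[j,\pi(j)]\le n$
throughout, and its subset $S_\ddiv(n)$, where one of $j,\pi(j)$ always divides
the other.  Both counts grow geometrically.  The hard part is the upper bound
\cite[Theorem 1]{P}, which says that $\#S_\lcm(n)\le e^{2.61n}$ once $n$ is large.

We know of two earlier proofs.  The one in \cite{P} cuts $[n]$ into ranges, keeps
track of the integers that $\pi$ sends to a lower range, and combines four numerical
estimates.  The second is due to McNew \cite{M}.  He bounds the factor by which one
new vertex can increase the number of cycle covers of a graph, using an injection
on pairs of cycle covers suggested by Petrov.  Summing a series numerically, he
deduces that $\#S_\lcm(n)\le6.6074^n$ for large $n$.  He also shows that
$(\#S_\lcm(n))^{1/n}$ has a limit, and by extensive computations of permanents he
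places this limit between $2.30136$ and $3.36352$.

Here we give a proof that needs no division into ranges, no graph theory, and no
computation.  Its starting point is in \cite{P}: there are at most $\tau(j)n/j$
candidates for $\pi(j)$, where $\tau(j)$ is the number of divisors of $j$.
Multiplying these bounds does not suffice, since $\prod_{j\le n}\tau(j)$ grows
faster than geometrically.  We instead count a candidate $j'$ with weight $j'/j$.
The weights along any permutation multiply to 1, while $\tau(j)$ is replaced with
$\sum_{a\mid j}1/a$, which is bounded on average.

The parametrization of the candidates and the use of the inequality of arithmetic
and geometric means (AM-GM) are taken from \cite{P}.  Rescaling the rows and columns
of a matrix, and then bounding its permanent by the product of the row sums, is a
standard device; see Linial, Samorodnitsky, and Wigderson \cite{LSW}.  Our
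contribution is the observation that the scaling $j'/j$ removes the difficulty in
this problem.

The main result is Theorem \ref{thm:main}.  A variation gives $6.16^n$ for large
$n$, which is below McNew's first bound, though not below his computer-assisted
one.  The last section, independent of the rest, has a short proof of the other
upper bound in \cite{P}, for anti-coprime permutations.

\section{An upper bound for $\#S_\lcm(n)$}

\begin{theorem}
\label{thm:main}
For every positive integer $n$ we have
\[
\#S_\lcm(n)\le\big(\zeta(2)e^2\big)^n<e^{2.5n}.
\]
\end{theorem}

\begin{proof}
For $j\in[n]$, let
\[
W(j)=\sum_{\substack{j'\in[n]\\ \lcm[j,j']\le n}}\frac{j'}{j}.
\]
When $W(1)W(2)\cdots W(n)$ is multiplied out, all terms are positive, and each
$\pi\in S_\lcm(n)$ contributes its own term $\prod_{j\in[n]}\pi(j)/j$.  This term
equals 1 because $\pi$ is a permutation.  Hence
\begin{equation}
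\label{eq:rows}
\#S_\lcm(n)\le\prod_{j\in[n]}W(j).
\end{equation}

Write a summand $j'/j$ of $W(j)$ in lowest terms as $c/a$.  Then $a\mid j$ and
$cj=\lcm[j,j']\le n$, so that
\begin{equation}
\label{eq:W}
W(j)\le\sum_{c\le n/j}c\,\sum_{a\mid j}\frac1a
\le\Big(\frac nj\Big)^2\sum_{a\mid j}\frac1a.
\end{equation}
Now $\prod_{j\in[n]}n/j=n^n/n!\le e^n$, and by the AM-GM inequality,
\[
\prod_{j\in[n]}\sum_{a\mid j}\frac1a
\le\bigg(\frac1n\sum_{j\in[n]}\sum_{a\mid j}\frac1a\bigg)^n
=\bigg(\frac1n\sum_{a\le n}\frac1a\Big\lfloor\frac na\Big\rfloor\bigg)^n
\le\zeta(2)^n.
\]
Thus \eqref{eq:rows} and \eqref{eq:W} give $\#S_\lcm(n)\le e^{2n}\zeta(2)^n$.
Finally, $\zeta(2)=\pi^2/6<1.645<e^{1/2}$.
\end{proof}

\begin{remark}
For large $n$, the constant improves if we average before estimating.  By
\eqref{eq:rows} and the AM-GM inequality,
\[
n!^2\,\#S_\lcm(n)\le\prod_{j\in[n]}j^2W(j)\le\Big(\frac Tn\Big)^n,
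\quad\text{where}\quad T=\sum_{\lcm[j,j']\le n}jj'.
\]
Put $j=ab$ and $j'=bc$ with $b=\gcd(j,j')$, so that $\gcd(a,c)=1$ and $abc\le n$.
Since $\sum_{b\le x}b^2\le x^3/3+x^2$, we have
\begin{align*}
T=\sum_{\substack{a,c\le n\\ \gcd(a,c)=1}}ac\sum_{b\le n/(ac)}b^2
&\le\frac{n^3}3\sum_{\gcd(a,c)=1}\frac1{a^2c^2}+n^2\sum_{a,c\le n}\frac1{ac}\\
&\le\frac56n^3+n^2(1+\log n)^2,
\end{align*}
the sum over all coprime pairs being $\zeta(2)^2/\zeta(4)=5/2$.  Therefore
\[
\#S_\lcm(n)\le e^{2n}\Big(\frac56+\frac{(1+\log n)^2}{n}\Big)^n.
\]
As $5e^2/6=6.157\dots$, this is less than $6.16^n$ for all large $n$.
\end{remark}

\section{An upper bound for anti-coprime permutations}

Call a permutation $\pi$ of $[n]$ anti-coprime if $\gcd(j,\pi(j))>1$ for
$2\le j\le n$, and write $A(n)$ for the number of these.  With $\gamma$ denoting
Euler's constant, the following bound was conjectured in \cite{P22}, where the
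matching lower bound was obtained, and was proved in \cite[Theorem 5]{P}.  Here
too the division into ranges can be avoided.

\begin{theorem}
\label{thm:anti}
As $n\to\infty$, we have $A(n)\le n!/(\log n)^{(e^{-\gamma}+o(1))n}$.
\end{theorem}

\begin{proof}
For $j\ge2$, let $\omega(j)$ be the number of distinct primes dividing $j$, and let
$P^-(j)$ be the least of them.  As $\pi(j)$ is a multiple of one of these primes,
it has at most $n\omega(j)/P^-(j)$ possible values.  The values
$\pi(2),\dots,\pi(n)$ determine $\pi$, and $n^{n-1}\le e^nn!$, so
\begin{equation}
\label{eq:anti}
\log\frac{A(n)}{n!}\le n+\sum_{j=2}^n\log\omega(j)-\sum_{j=2}^n\log P^-(j).
\end{equation}
We have $\sum_{j=2}^n\omega(j)\le\sum_{p\le n}n/p=O(n\log\log n)$.  So by the AM-GM
inequality, the first sum in \eqref{eq:anti} is $O(n\log\log\log n)$.

For the second sum, let $\Phi(t)$ count the integers $j\in[2,n]$ with $P^-(j)>t$.
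As in \cite{P}, we use the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}:
the number of integers in $[n]$ with no prime factor $\le t$ is
$(1+o(1))n\prod_{p\le t}(1-1/p)$, uniformly for $t\ge2$, as
$\log n/\log t\to\infty$.  By Mertens' theorem, the product is asymptotic to
$e^{-\gamma}/\log t$ as $t\to\infty$.  Hence $\Phi(t)\sim e^{-\gamma}n/\log t$
uniformly for $\log n\le t\le z:=n^{1/\log\log n}$, and
\begin{align*}
\sum_{j=2}^n\log P^-(j)=\int_1^n\Phi(t)\,\frac{dt}t
&\ge(e^{-\gamma}+o(1))n\int_{\log n}^z\frac{dt}{t\log t}\\
&=(e^{-\gamma}+o(1))n\log\log n.
\end{align*}
Putting the two estimates into \eqref{eq:anti} gives the theorem.
\end{proof}

\end{document}
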